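\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Finite group actions in positive characteristic]
{Finite group actions on varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible quasi-projective variety over an algebraically
closed field of characteristic $p>0$. We show that there is a constant $J$
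such that every finite group $G$ of automorphisms of $X$ has a normal
nilpotent subgroup of order prime to $p$ and index at most $J|G|_p^3$, where
$|G|_p$ is the order of a Sylow $p$-subgroup. If the Euler characteristic of
$X$ is nonzero the subgroup can be taken abelian. If moreover $X$ is smooth,
then $G$ satisfies the full conclusion of the Larsen--Pink theorem on finite
linear groups. In particular this settles the Jordan problem for the group of
polynomial automorphisms of affine $n$-space in positive characteristic, with
a constant depending only on $n$. The proofs use the classification of finite
simple groups, but not resolution of singularities or the minimal model
program.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Throughout the paper $k$ is an algebraically closed field of characteristic
$p>0$, a variety is a reduced quasi-projective $k$-scheme, and $\Aut(X)$ is
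the group of $k$-automorphisms of a variety $X$. We write $\chi(X)$ for the
Euler characteristic of $X$ in $\ell$-adic cohomology with compact supports,
and $|G|_p$ for the order of a Sylow $p$-subgroup of a finite group $G$.

By Jordan's theorem, the finite subgroups of $\GL(n,\mathbb{C})$ have abelian
subgroups of bounded index. The groups $\SL(2,\FF_q)$ show that this fails over
$k$. A substitute was found by Brauer and Feit \cite{BF} and sharpened by
Larsen and Pink \cite{LP}. Following Hu \cite{Hu}, call a group
{\it $p$-Jordan} if there are constants $J,e$ such that each finite subgroup
$G$ has a normal abelian subgroup of order prime to $p$ and index at most
$J|G|_p^e$. The substitute says that $\GL(n,k)$ is $p$-Jordan, with $e=3$.

Popov \cite{Po} raised the problem of extending Jordan's theorem to
automorphism groups of varieties in characteristic zero. In characteristic $p$
the group $\Aut(X)$ is known to be $p$-Jordan for projective varieties
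\cite{Hu} and for surfaces \cite{CS,Ku}. To our knowledge the problem was open
for the affine space $\Af^n$ for every $n\geq 3$. Our main result applies in
all dimensions.

\begin{theorem}
\label{thm:main}
For every irreducible variety $X$ there is a constant $J$ such that each finite
subgroup $G\subseteq\Aut(X)$ has a normal nilpotent subgroup $N$ of order prime
to $p$ with
$$[G:N]\leq J\,|G|_p^3.$$
If $\chi(X)\neq 0$ then the same holds with $N$ abelian, so $\Aut(X)$ is
$p$-Jordan.
\end{theorem}

The action of $\SL(2,\FF_q)$ on $\Af^2$ shows that the exponent $3$ cannot be
lowered.

For smooth varieties of nonzero Euler characteristic we obtain a structure
theorem whose constant is independent of the field. For a prime $\ell\neq p$
put
$$b_\ell(X)=\sum_j\dim H^j_{\text{\'et}}(X,\FF_\ell),
\qquad b(X)=\sup_{\ell\neq p}b_\ell(X).$$
The number $b(X)$ is finite for smooth $X$ (see Lemma \ref{lemma:Minkowski}).

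\begin{theorem}
\label{thm:LP}
For all $n,b$ there is a constant $J(n,b)$, independent of $p$ and $k$, with
the following property. Let $X$ be a smooth connected variety of dimension $n$
with $b(X)\leq b$ and $\chi(X)\neq0$. Then each finite subgroup
$G\subseteq\Aut(X)$ has normal subgroups $G_3\subseteq G_2\subseteq G_1$ such
that:
\begin{enumerate}
\item $[G:G_1]\leq J(n,b)$;
\item $G_1/G_2$ is a direct product of finite simple groups of Lie type in
characteristic $p$;
\item $G_2/G_3$ is abelian of order prime to $p$;
\item $G_3$ is a $p$-group.
\end{enumerate}
\end{theorem}

For subgroups of $\GL(n,k)$ these four assertions are the theorem of Larsen and
Pink \cite[Theorem 0.2]{LP}.

\subsection{Some consequences}
Since $b(\Af^n)=\chi(\Af^n)=1$, the Larsen--Pink theorem extends from linear to
polynomial automorphisms.

\begin{corollary}
\label{cor:affine}
For every $n$ there is a constant $J(n)$ such that, over any field of
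characteristic $p>0$, each finite group $G$ of polynomial automorphisms of
$\Af^n$ satisfies {\rm (1)--(4)} with the constant $J(n)$, and has a normal
abelian subgroup of order prime to $p$ and index at most $J(n)|G|_p^3$.
\end{corollary}

These groups need not embed in $\GL(m,k)$ for any fixed $m$. Consider the maps
$(x,y)\mapsto(x+a,y+f(x))$, where $a\in\FF_q$ and $f\in\FF_q[x]$ has degree
less than $q$. They form a $p$-group whose nilpotency class tends to infinity
with $q$, whereas a $p$-subgroup of $\GL(m,k)$ has class less than $m$.

For groups of order prime to $p$ we also obtain fixed points.

\begin{corollary}
\label{cor:tame}
Let $X$ be as in Theorem \ref{thm:LP}. Each finite subgroup of $\Aut(X)$ of
order prime to $p$ has an abelian subgroup $A$, of index bounded in terms of
$n$ and $b$, which is generated by $n$ elements and satisfies
$\chi(X^A)=\chi(X)$.
\end{corollary}

\subsection{Some ingredients of the proof}
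The guiding idea comes from Mundet i Riera's work on Ghys' conjecture for
manifolds without odd cohomology \cite{M1}. After passing to a subgroup of
bounded index, the action of an abelian group $A$ becomes {\it stable}:
subgroups of small index have the same fixed points as $A$. A generic element
$\gamma\in A$ then satisfies $X^\gamma=X^A$, and the Lefschetz formula for this
one element gives $\chi(X^A)=\chi(X)$. Theorem \ref{thm:abelian} carries this
out in \'etale cohomology, for $A$ of order prime to $p$.

The main difficulty in characteristic $p$ is that $p$-groups cannot be
linearized, and that they can act freely even on $\Af^n$. We never look at
their fixed points. Instead, if a $p$-group normalizes a stable group $A$, we
let it permute the components of $X^A$. The equality
$\chi(X^A)=\chi(X)\neq0$ forces a short orbit, and this bounds the action of
the $p$-group on $A$ (Lemma \ref{lemma:wild}).

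The remaining geometric information is recorded in a definition. We call a
finite group $G$ {\bf $(r,T)$-admissible} if for every prime $\ell\neq p$ and
every $\ell$-subgroup $P\subseteq G$:
\begin{itemize}
\item[(A1)] $P$ can be generated by $r$ elements;
\item[(A2)] if $\sigma\in G$ normalizes $P$ and has order prime to $\ell$, then
$\sigma^T$ centralizes $P$.
\end{itemize}
The order of $\sigma$ may be divisible by $p$. We prove that the finite
subgroups of $\Aut(X)$ are admissible with $r,T$ depending only on $X$ (Theorem
\ref{thm:admissible}), and then we describe admissible groups (Theorem
\ref{thm:groups}).

When $\chi(X)=0$ there is a second difficulty. On a manifold, Minkowski's
theorem lets one assume that a finite group acts trivially on integral
cohomology, and so unipotently on cohomology modulo every prime. Over $k$ there
is no integral cohomology. In Lemma \ref{lemma:Minkowski} we replace it with a
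ring constructed from the weight complex of $X$.

\subsection{Relation to other work}
In characteristic zero, Mundet i Riera \cite{M2} proved the Jordan property for
manifolds and varieties of nonzero Euler characteristic. His proof uses a group
theoretic reduction obtained with Turull \cite{MT}. Csik\'os, Pyber and Szab\'o
\cite{CPS} proved that the finite groups acting on a manifold with finitely
generated homology have nilpotent subgroups of bounded index, and that for
manifolds ``nilpotent'' cannot be replaced by ``abelian''. Theorem
\ref{thm:main} is the counterpart of these two results in characteristic $p$.
The reductions in \cite{MT,CPS} concern groups of bounded rank. They do not
apply to our groups, whose $p$-rank is unbounded already for $X=\Af^1$.

Several of our lemmas adapt topological arguments. Lemma \ref{lemma:Smith}
follows \cite[\S3]{M1}. Lemma \ref{lemma:elementary} uses a splitting due to
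Duflot \cite{Du} to obtain analogues of bounds of Mann and Su \cite{MS} and of
Csik\'os, Mundet i Riera, Pyber and Szab\'o \cite{CMPS}. A bound on the number
of stabilizers was combined with the stability argument in \cite{M3}. The
comparison of eigenvalues in Lemma \ref{lemma:free} and the induction in Lemma
\ref{lemma:induction} are modelled on \cite{CPS}. For fixed points of
$\ell$-groups on varieties see also Serre \cite{Se}.

In characteristic zero there is also a birational approach. It gives the Jordan
property for Cremona groups \cite{PS} and nilpotent subgroups of class two for
all birational automorphism groups \cite{Gu}. It depends on the minimal model
program and on the boundedness of Fano varieties \cite{Bi}. We do not prove
that Cremona groups are $p$-Jordan, since our bounds depend on the cohomology
of the variety on which the group acts regularly. We also give no bound for the
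class of $N$ in Theorem \ref{thm:main} when $\chi(X)=0$. Unlike \cite{LP}, we
use the classification of finite simple groups.

\subsection{Conventions}
The letter $\ell$ always denotes a prime different from $p$. A finite group is
{\it tame} if its order is prime to $p$. The Sylow $\ell$-subgroup of a finite
nilpotent group $F$ is $F_\ell$. Points are closed points, and fixed loci carry
the reduced structure. The {\it stabilizers} of an action of $G$ on $X$ are the
subgroups $G_x$ with $x\in X$. A number is {\it $(n,b)$-bounded} if it is
bounded by a function of $n$ and $b$ alone, and similarly for other parameters.

We use the following facts on coprime action without further reference
\cite[Theorems 5.1.4 and 5.3.2]{Go}. An automorphism of an $\ell$-group $P$ of
order prime to $\ell$ is trivial if it is trivial on the Frattini quotient
$P/\Phi(P)$. It is also trivial if it is trivial on a normal subgroup and on the
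corresponding quotient.

\subsection{Contents of the paper}
Section \ref{s:prelim} contains the background and the substitute for
Minkowski's theorem. Sections \ref{s:fixed} and \ref{s:stable} deal with fixed
loci of $\ell$-groups and of tame abelian groups. Section \ref{s:normalizers}
proves admissibility, and Section \ref{s:groups} is pure group theory. Theorems
\ref{thm:LP} and \ref{thm:main} are proved in Sections \ref{s:proof-LP} and
\ref{s:proof-main}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Local linearization of tame actions}
Let a tame group $G$ act on a variety $X$. The following facts are standard
consequences of the complete reducibility of $kG$-modules. If $X$ is
irreducible, the action is faithful and $x\in X^G$, then $G$ acts faithfully on
the Zariski tangent space $T_xX$. If $X$ is smooth, then $X^G$ is smooth,
$T_x(X^G)=(T_xX)^G$, and the isomorphism class of the $G$-module $T_xX$ is
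constant on each connected component of $X^G$.

\begin{lemma}
\label{lemma:weights}
Let $X$ be smooth and connected of dimension $n$, let $A\subseteq\Aut(X)$ be a
tame abelian group, and let $Y$ be a component of $X^A$. If a subgroup
$W\subseteq\Aut(X)$ normalizes $A$ and preserves $Y$, then the order of its
image in $\Aut(A)$ divides $n!$.
\end{lemma}
\begin{proof}
The set of characters of $A$ occurring in $T_xX$ is the same for all $x\in Y$,
so $W$ permutes it. It has at most $n$ elements. It generates the character
group of $A$, because $A$ acts faithfully on $T_xX$.
\end{proof}

\subsection{Euler characteristics and points with big stabilizer}
If $\gamma\in\Aut(X)$ has finite order prime to $p$, then by
\cite[Theorem 3.2]{DL}
\begin{equation}
\label{eq:Lefschetz}
\chi(X^\gamma)=\sum_j(-1)^j\Tr\bigl(\gamma\mid H^j_c(X,\QQ_\ell)\bigr).
\end{equation}
In particular, if a tame group $Q$ acts freely on $X$, then $\chi(X)/|Q|$ is
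the multiplicity of the trivial representation in a virtual representation, so
it is an integer. If $X$ is smooth, Poincar\'e duality gives
$|\chi(X)|\leq\dim H^*_c(X,\FF_\ell)=b_\ell(X)$.

\begin{lemma}
\label{lemma:nilpotent}
Let $X$ be irreducible with $\chi(X)\neq0$, and let $e=\max_x\dim T_xX$.
\begin{enumerate}
\item Each finite $\ell$-subgroup $P\subseteq\Aut(X)$ has an abelian subgroup
of index at most $e!\,|\chi(X)|$ which fixes a point.
\item Each tame nilpotent subgroup $F\subseteq\Aut(X)$ has a characteristic
abelian subgroup of $(e,|\chi(X)|)$-bounded index which contains the center
$Z(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $H\subseteq P$ let $X_H$ be the locally closed set of points with
stabilizer $H$. The group $N_P(H)/H$ acts freely on $X_H$, and $H$ has
$[P:N_P(H)]$ conjugates. So the points whose stabilizer is conjugate to $H$
contribute a multiple of $[P:H]$ to $\chi(X)$. Choose $x$ with $[P:P_x]$
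minimal. This index is a power of $\ell$, so it divides the index of every
stabilizer, and hence it divides $\chi(X)$. The $\ell$-group $P_x$ embeds in
$\GL(e,k)$. Its representations over $k$ are monomial, so it has an abelian
subgroup of index at most $e!$. This proves (1).

The index in (1) is a power of $\ell$, so it equals $1$ when
$\ell>e!\,|\chi(X)|$. Thus $F=\prod F_\ell$ has an abelian subgroup of bounded
index $m$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Is} it has a
characteristic abelian subgroup of index at most $m^2$. The product of this
subgroup with $Z(F)$ satisfies (2).
\end{proof}

\subsection{Equivariant cohomology}
Unless other coefficients are shown, cohomology has coefficients in $\FF_\ell$.
We fix a root of unity in $k$ and omit Tate twists. For a finite group $G$
acting on $X$, let $H^*_G(X)$ be the \'etale cohomology of the stack $[X/G]$;
see \cite{IZ}. We use the following standard properties. They are natural for
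automorphisms of $X$ normalizing the groups involved.
\begin{itemize}
\item[(H1)] There is a spectral sequence
$\mathrm{E}_2^{ij}=H^i(G,H^j(X))\Rightarrow H^{i+j}_G(X)$.
\item[(H2)] If $G$ acts freely then $H^*_G(X)=H^*(X/G)$, and this vanishes in
degrees above $2\dim X$.
\item[(H3)] If $G=A\times B$ and $A$ acts trivially, then
$H^*_G(X)=H^*(A)\otimes H^*_B(X)$.
\item[(H4)] If $X$ is smooth and $Y\subseteq X$ is a smooth invariant closed
subvariety of pure codimension $c$, there is a long exact Gysin sequence
$$\cdots\to H_G^{j-2c}(Y)\to H^j_G(X)\to H^j_G(X\setminus Y)\to\cdots.$$
The first map followed by restriction to $Y$ is multiplication by the top
equivariant Chern class of the normal bundle.
\end{itemize}

\subsection{Cohomologically unipotent actions}
Let $X$ be smooth. We need Bondarko's weight complex of the motive of $X$
(\cite[\S\S2.4, 3.2]{Bo1} and \cite[\S2]{Bo2}; see \cite{Iv} for the \'etale
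realization). It is a bounded complex $(C^i,d)$ of effective Chow motives over
$k$ with coefficients in $\ZZ[1/p]$, with the following properties.
\begin{itemize}
\item[(W1)] Each $g\in\Aut(X)$ gives a chain map $t(g)\colon C\to C$. It is
well defined modulo chain maps of the form $dh+h'd$, where $h,h'$ have degree
$-1$. Modulo such maps, $t$ preserves identities and composition.
\item[(W2)] For each $\ell$ there is a spectral sequence
$\mathrm{E}_1^{ij}=H^j(C^{-i},\FF_\ell)\Rightarrow H^{i+j}(X,\FF_\ell)$ whose
first differential is induced by $d$. The automorphism $g$ acts on it from
$\mathrm{E}_2$ on, compatibly with the abutment. Its action on $\mathrm{E}_2$
is induced by $t(g)$.
\end{itemize}
We also need two facts about a smooth projective variety $Y$. They pass to
direct summands of its motive.
\begin{itemize}
\item[(W3)] The trace on $H^j(Y,\QQ_\ell)$ of an integral algebraic
correspondence of degree zero is an integer independent of $\ell$. This is
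\cite[Theorem 2]{KM} over finite fields, and follows over $k$ by
specialization.
\item[(W4)] $H^*(Y,\ZZ_\ell)$ is torsion free for all but finitely many $\ell$
\cite{Ga}.
\end{itemize}

\begin{lemma}
\label{lemma:Minkowski}
Let $X$ be smooth. Then $b(X)<\infty$. Moreover there are integers
$T_0\geq1$ and $\ell_0\geq3$ such that, for every $\sigma\in\Aut(X)$ of finite
order and every $\ell\geq\ell_0$, the action of $\sigma^{T_0}$ on
$H^*(X,\FF_\ell)$ is unipotent.
\end{lemma}
\begin{proof}
Put $M=\bigoplus_iC^i$. Choose $\ell_0\geq3$ such that $H^*(M,\ZZ_\ell)$ is
torsion free for $\ell\geq\ell_0$. For these primes (W2) gives
$b_\ell(X)\leq\dim H^*(M,\QQ_\ell)$, which is independent of $\ell$ by (W3).
Hence $b(X)<\infty$.

Let $\mathcal{A}=\End(M)$. By (W3), the trace on $H^j(M,\QQ_\ell)$ is a map
$\tau_j\colon\mathcal{A}\to\ZZ[1/p]$ independent of $\ell$. Consider the
two-sided ideal
$$I=\{\nu\in\mathcal{A}\mid\tau_j(\nu a)=0\text{ for all $j$ and all
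$a\in\mathcal{A}$}\}.$$
Fix one prime $\ell$. Choose $a_1,\dots,a_s\in\mathcal{A}$ whose images in
$\End H^*(M,\QQ_\ell)$ span the same $\QQ_\ell$-subspace as the image of
$\mathcal{A}$. The map $\nu\mapsto(\tau_j(\nu a_i))_{i,j}$ has kernel $I$, so
$\mathcal{A}/I$ is a finitely generated $\ZZ[1/p]$-module. If $\nu\in I$, then
$\tau_j(\nu^m)=0$ for all $m\geq1$. So $\nu$ is nilpotent on $H^*(M,\QQ_\ell)$
for every $\ell$, and hence on $H^*(M,\FF_\ell)$ for every $\ell\geq\ell_0$.

Let $\mathcal{Z}\subseteq\mathcal{A}$ be the subring of chain maps, and let
$\mathcal{B}\subseteq\mathcal{Z}$ be the ideal of those of the form $dh+h'd$.
The ring
$$R=\mathcal{Z}/(\mathcal{B}+(\mathcal{Z}\cap I))$$
is a subquotient of $\mathcal{A}/I$, so it is a finitely generated
$\ZZ[1/p]$-module. Its torsion is finite. Therefore the homomorphism
$R^\times\to\GL(R\otimes\QQ)$ given by left multiplication has finite kernel,
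and the orders of the torsion elements of $R^\times$ divide some integer $T_0$.

By (W1), $t$ induces a homomorphism $\Aut(X)\to R^\times$. If $\sigma$ has
finite order, it follows that $t(\sigma^{T_0})=1+\beta+\nu$ with
$\beta\in\mathcal{B}$ and $\nu\in\mathcal{Z}\cap I$. On the page
$\mathrm{E}_2$ of (W2), $\beta$ acts as zero, and $\nu$ is nilpotent if
$\ell\geq\ell_0$. So $\sigma^{T_0}$ is unipotent on $\mathrm{E}_2$, and hence
on the abutment.
\end{proof}

\section{Fixed point loci of actions of $\ell$-groups}
\label{s:fixed}

In this section $X$ is smooth, $\dim X\leq n$ and $b_\ell(X)\leq b$.

\subsection{Betti numbers of fixed point sets}

\begin{lemma}
\label{lemma:Smith}
Let a group $Z$ of order $\ell$ act on $X$, and put $U=X\setminus X^Z$.
\begin{enumerate}
\item We have $b_\ell(X^Z)\leq b$ and $b_\ell(U/Z)\leq(4n+2)b$.
\item If $\sigma\in\Aut(X)$ commutes with $Z$ and is unipotent on $H^*(X)$,
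then it is unipotent on $H^*(U/Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Z$ is cyclic, each $H^i(Z,H^j(X))$ is a $\sigma$-equivariant subquotient
of $H^j(X)$. By (H1), each $H^m_Z(X)$ has dimension at most $b$, and $\sigma$
is unipotent on it. Let $Y_c$ be the union of the components of $X^Z$ of
codimension $c$. By (H2), (H4) and (H3) we have $\sigma$-equivariant
isomorphisms
$$H^{2n+2}_Z(X)\simeq\bigoplus_cH_Z^{2n+2-2c}(Y_c)\simeq\bigoplus_cH^*(Y_c).$$
The second uses that $H^i(Z)=\FF_\ell$ for all $i\geq0$, and that $H^j(Y_c)=0$
for $j>2n-2c$. Thus $b_\ell(X^Z)\leq b$, and $\sigma$ is unipotent on
$H^*(X^Z)$.

The ordinary Gysin sequence now shows that $b_\ell(U)\leq2b$ and that $\sigma$
is unipotent on $H^*(U)$. Apply the first step of the proof to $U$. It shows
that $H^m_Z(U)=H^m(U/Z)$ has dimension at most $2b$, and that $\sigma$ is
unipotent on it. This group vanishes for $m>2n$.
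\end{proof}

Induction along a central series gives the following.

\begin{corollary}
\label{cor:Smith}
If an $\ell$-group $P$ acts on $X$ then $b_\ell(X^P)\leq b$. In particular
$X^P$ has at most $b$ components.
\end{corollary}

\subsection{Rank and number of stabilizers}

\begin{lemma}
\label{lemma:elementary}
Suppose that $X$ is connected and that $E=(\ZZ/\ell)^d$ acts faithfully on $X$.
Then $d\leq(2n+1)(n+1)b$, and the number of stabilizers is $(n,b)$-bounded.
\end{lemma}
\begin{proof}
We may assume $d\geq1$. For $A\subseteq E$ let $X_A$ be the set of points with
stabilizer $A$. It is open in $X^A$, hence smooth. Write $E=A\times B$. Then
$B$ acts freely on $X_A$, so
$$H_E^*(X_A)=\bigoplus_VH^*(A)\otimes H^*(V),$$
where $V$ runs over the components of $X_A/B$. Let $c(V)$ be the codimension in
$X$ of the preimage of $V$.

Consider the top equivariant Chern class of the normal bundle of this preimage.
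Its component in $H^*(A)\otimes H^0(V)$ is a product of first Chern classes of
nontrivial characters of $A$, and so it is not a zero divisor in $H^*(A)$.
Filtering by the degree in $H^*(V)$, we see that multiplication by the top
Chern class is injective.

Remove the sets $X_A$ from $X$ one at a time, in order of decreasing $|A|$.
Each is closed in what is left when its turn comes. By the previous paragraph
all the maps $H_E^{j-2c}(Y)\to H_E^j(\,\cdot\,)$ in the corresponding Gysin
sequences are injective. Therefore
\begin{equation}
\label{eq:Duflot}
h_j:=\dim H^j_E(X)=\sum_{A,V,i}\dim H^{j-2c(V)-i}(A)\cdot\dim H^i(V).
\end{equation}
Only terms with $2c(V)+i\leq2n$ can be nonzero.

Put $e_j=\dim H^j(E)=\binom{j+d-1}{j}$, a nondecreasing function of $j$. The
composition factors of the $E$-module $H^*(X)$ are trivial. So the part of
total degree $j$ of the page $\mathrm{E}_2$ in (H1) has dimension at most
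$be_j$, and $h_j\leq be_j$. Each nontrivial stabilizer contributes at least $1$
to $h_{2n}$ in (\ref{eq:Duflot}), through a term with $i=0$. Hence there are at
most $be_{2n}+1$ stabilizers, and it only remains to bound $d$.

A stabilizer $A$ acts faithfully on a tangent space, so its rank is at most
$n$. Hence $\dim H^{m+1}(A)\leq n\dim H^m(A)$ for $m\geq0$, and
(\ref{eq:Duflot}) gives $h_{2n+1}\leq nh_{2n}\leq nbe_{2n}$. On the other hand,
no differential leaves $\mathrm{E}_2^{2n+1,0}=H^{2n+1}(E)$, and those which
reach it start in total degree $2n$. So $h_{2n+1}\geq e_{2n+1}-be_{2n}$. We
conclude that
$$\frac{2n+d}{2n+1}=\frac{e_{2n+1}}{e_{2n}}\leq(n+1)b,$$
which gives the bound on $d$.
\end{proof}

An $\ell$-group whose elementary abelian subgroups have rank at most $d$ is
generated by $d(5d+1)/2$ elements. This follows from \cite[Lemma 5]{Ro}, as
explained in \cite[\S1.2]{M1}. We deduce:

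\begin{corollary}
\label{cor:rank}
If $X$ is connected, each finite $\ell$-subgroup of $\Aut(X)$ is generated by
an $(n,b)$-bounded number of elements.
\end{corollary}

\begin{lemma}
\label{lemma:stabilizers}
There is an integer $N=N(n,b)$ such that each abelian $\ell$-group $A$ acting
on $X$ has a subgroup of index at most $N$ whose action has at most $N$
stabilizers.
\end{lemma}
\begin{proof}
Restricting an action to a subgroup does not increase the number of
stabilizers. A subgroup of index at most $b!$ preserves all components of $X$.
We may treat these separately and intersect the resulting subgroups. So we may
assume that $X$ is connected and, dividing by the kernel, that $A$ acts
faithfully.

We use induction on $n$, the case $n=0$ being trivial. Let $E$ be the
$\ell$-torsion subgroup of $A$, and let $B_1,\dots,B_s$ be its nontrivial
stabilizers. By Lemma \ref{lemma:elementary}, $s$ is $(n,b)$-bounded. If
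$A_x\neq1$ then $E_x\neq1$, so $A$ acts freely outside $\bigcup_iX^{B_i}$. Each
$X^{B_i}$ is smooth, $A$-invariant and of dimension less than $n$, and
$b_\ell(X^{B_i})\leq b$. Apply the inductive hypothesis to each $X^{B_i}$ and
intersect the $s$ subgroups obtained.
\end{proof}

\section{$K$-stable actions of abelian groups}
\label{s:stable}

\subsection{Abelian $\ell$-groups}
We call an action of an abelian $\ell$-group $A$ on $X$ {\bf $K$-stable} if
each stabilizer other than $A$ has index at least $K$. Equivalently, all
subgroups of index less than $K$ have the same fixed locus as $A$. This is a
variant of the notion introduced in \cite{M1}.

\begin{lemma}
\label{lemma:stable}
Let $X$ and $N$ be as in Lemma \ref{lemma:stabilizers}. Each abelian
$\ell$-group acting on $X$ has an $(N+1)$-stable subgroup $B$ of index at most
$N^{N+1}$ which contains an element $\gamma$ with $X^\gamma=X^B$.
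\end{lemma}
\begin{proof}
Start with the subgroup given by Lemma \ref{lemma:stabilizers}. If it has a
proper stabilizer $S$ of index at most $N$, replace it by $S$. The new
stabilizers are the intersections of the old ones with $S$, so the number of
proper stabilizers drops. After at most $N$ steps we reach an $(N+1)$-stable
subgroup $B$. It has at most $N$ proper stabilizers, each of order at most
$|B|/(N+1)$, so some $\gamma\in B$ lies in none of them. Every point fixed by
$\gamma$ is then fixed by $B$.
\end{proof}

\subsection{Arbitrary tame abelian groups}

\begin{theorem}
\label{thm:abelian}
Let $X$ be smooth, with $\dim X\leq n$ and $b(X)\leq b$. Each tame abelian
group $A$ acting on $X$ has a subgroup $B$ of $(n,b)$-bounded index such that
$\chi(X^B)=\chi(X)$.
\end{theorem}
\begin{proof}
Choose a prime $s\in\{3,5\}$ different from $p$. The kernel $A'$ of the action
of $A$ on $H^*_c(X,\FF_s)$ has index at most $5^{b^2}$. On the lattice
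$H^*_c(X,\ZZ_s)/\text{torsion}$ it acts by matrices of finite order congruent
to the identity modulo $s$. Since $s$ is odd, these matrices are the identity.
So $A'$ acts trivially on $H^*_c(X,\QQ_s)$.

Lemma \ref{lemma:stable} gives, for each $\ell$, a subgroup
$B_\ell\subseteq A'_\ell$ and an element $\gamma_\ell\in B_\ell$ with the same
fixed locus. The index of $B_\ell$ is a power of $\ell$ not exceeding
$N^{N+1}$, so it is $1$ for $\ell>N^{N+1}$. Thus $B=\prod B_\ell$ has bounded
index in $A$. Each $\gamma_\ell$ is a power of $\gamma=\prod\gamma_\ell$, so
$X^\gamma=X^B$. Now (\ref{eq:Lefschetz}), with coefficients in $\QQ_s$, gives
$\chi(X^B)=\chi(X)$.
\end{proof}

\section{Normalizers of tame subgroups}
\label{s:normalizers}

\subsection{Varieties of nonzero Euler characteristic}
In this subsection $X$ is smooth and connected of dimension $n$, with
$b(X)\leq b$ and $\chi(X)\neq0$.

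\begin{lemma}
\label{lemma:admissible-chi}
There are $r,T$, depending only on $n$ and $b$, such that every finite subgroup
of $\Aut(X)$ is $(r,T)$-admissible.
\end{lemma}
\begin{proof}
Condition (A1) is Corollary \ref{cor:rank}. Let $P$ and $\sigma$ be as in (A2),
and let $B$ be the intersection of all subgroups of $P$ of index at most
$n!\,b$. This subgroup is characteristic. Its index is bounded, because $P$ has
a bounded number of generators. By Lemma \ref{lemma:nilpotent}, $B$ is abelian
and $X^B\neq\emptyset$. By Corollary \ref{cor:Smith}, $\sigma^{b!}$ preserves
each component of $X^B$. So $\sigma^{b!\,n!}$ centralizes $B$, by Lemma
\ref{lemma:weights}. A further power with bounded exponent also centralizes
$P/B$, and hence $P$.
\end{proof}

\begin{lemma}
\label{lemma:wild}
Let $F\subseteq\Aut(X)$ be a tame nilpotent group, and let $W\subseteq\Aut(X)$
be a finite $p$-group normalizing $F$. The image of $W$ in $\Aut(F)$ has
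$(n,b)$-bounded order.
\end{lemma}
\begin{proof}
Let $m\geq n!\,b$ be a bound for the index in Theorem \ref{thm:abelian}, and
let $r$ be as above. For each $\ell\leq m$, the image of $W$ in $\Aut(F_\ell)$
acts faithfully on $F_\ell/\Phi(F_\ell)$, so its order is at most $m^{r^2}$. It
remains to bound the image of $W$ in $\Aut(A)$, where $A=\prod_{\ell>m}F_\ell$.

The group $A$ is abelian by Lemma \ref{lemma:nilpotent}. It has no proper
subgroup of index at most $m$, so $\chi(X^A)=\chi(X)\neq0$. The group $W$
permutes the components of $X^A$. Components in the same orbit have the same
Euler characteristic, and the lengths of the orbits are powers of $p$. So the
least of these lengths divides $\chi(X)$. Thus a subgroup of $W$ of index at
most $b$ preserves a component of $X^A$. By Lemma \ref{lemma:weights}, the
image of $W$ in $\Aut(A)$ has order at most $b\,n!$.
\end{proof}

\subsection{Arbitrary varieties}
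In the next two lemmas $\ell$ is odd, and $X$ is smooth and connected of
dimension $n$ with $b_\ell(X)\leq b$. Moreover $\sigma\in\Aut(X)$ has finite
order prime to $\ell$ and is unipotent on $H^*(X,\FF_\ell)$.

\begin{lemma}
\label{lemma:free}
Suppose that $\sigma$ normalizes a subgroup $E\simeq(\ZZ/\ell)^d$ of $\Aut(X)$
which acts freely. Then the automorphism of $E$ induced by $\sigma$ has
$(n,d)$-bounded order.
\end{lemma}
\begin{proof}
Each $H^j(X)$ has a $\sigma$-invariant filtration by $E$-submodules with
trivial quotients, given by the powers of the augmentation ideal. Hence every
eigenvalue of $\sigma$ on the term $\mathrm{E}_2^{ij}$ of (H1) is an eigenvalue
on $H^i(E)$. Let $m$ be $2n+1$ or $2n+2$. By (H2) we have $H_E^m(X)=0$. So all
of $\mathrm{E}_2^{m,0}=H^m(E)$ is killed by differentials, and these start in
columns $i\leq m-2\leq2n$. Therefore:
\begin{itemize}
\item[$(*)$] every eigenvalue of $\sigma$ on $H^{2n+1}(E)$ or $H^{2n+2}(E)$ is
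an eigenvalue on $H^i(E)$ for some $i\leq2n$.
\end{itemize}

Extend scalars to $\overline{\FF}_\ell$. Let $u_1,\dots,u_d$ be a basis of
eigenvectors of $\sigma$ in $H^1(E)$, with eigenvalues
$\lambda_1,\dots,\lambda_d$. Let $y_s\in H^2(E)$ be the Bockstein of $u_s$.
Then $H^*(E)$ is the tensor product of the exterior algebra on the $u_s$ and
the polynomial algebra on the $y_s$. Give both $u_s$ and $y_s$ the multidegree
$\epsilon_s$, the $s$-th basis vector of $\ZZ^d$. A monomial of multidegree
$\alpha$ has eigenvalue $\lambda^\alpha=\prod\lambda_s^{\alpha_s}$. Let
$\Omega$ be the set of multidegrees of nonzero monomials of degree at most
$2n+2$. Let $\Lambda\subseteq\ZZ^d$ be generated by the differences
$\alpha-\beta$ with $\alpha,\beta\in\Omega$ and $\lambda^\alpha=\lambda^\beta$.

We claim that $\Lambda$ has finite index. Otherwise there is a homomorphism
$w\colon\ZZ^d\to\ZZ$ which vanishes on $\Lambda$ and has $w(\epsilon_s)>0$ for
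some $s$. Choose $\alpha\in\Omega$ with $w(\alpha)$ maximal. If $\beta$ is the
multidegree of a monomial of degree at most $2n$, then multiplication by $y_s$
shows that $\beta+\epsilon_s\in\Omega$, so $w(\beta)<w(\alpha)$. In particular
$\alpha$ comes from a monomial of degree $2n+1$ or $2n+2$. By $(*)$ we have
$\alpha-\beta\in\Lambda$ for one such $\beta$, so $w(\beta)=w(\alpha)$. This
contradiction proves the claim.

Given $n$ and $d$, there are finitely many possibilities for $\Lambda$. So its
index $D$ is bounded. Since $D\epsilon_s\in\Lambda$, we have $\lambda_s^D=1$
for all $s$. Thus $\sigma^D$ is trivial on $H^1(E)$, and hence on $E$.
\end{proof}

\begin{lemma}
\label{lemma:induction}
Suppose that $\sigma$ normalizes an $\ell$-subgroup $P\subseteq\Aut(X)$ of
order at most $\ell^a$. Then the automorphism of $P$ induced by $\sigma$ has
$(n,b,a)$-bounded order.
\end{lemma}
\begin{proof}
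We use induction on $a$, and we may assume $P\neq1$. Let $E$ be the
$\ell$-torsion subgroup of the center of $P$. We first find a power $\tau$ of
$\sigma$, with bounded exponent, which centralizes a subgroup $Z\subseteq E$ of
order $\ell$.

If $E$ acts freely, use Lemma \ref{lemma:free}. Otherwise let $B\neq1$ be a
stabilizer of the action of $E$. Since $\sigma$ permutes these stabilizers,
Lemma \ref{lemma:elementary} shows that a bounded power of $\sigma$ normalizes
$B$. By Corollary \ref{cor:Smith} and Lemma \ref{lemma:weights}, a further
bounded power centralizes $B$. In this case we take $Z\subseteq B$.

The variety $X'=(X\setminus X^Z)/Z$ is smooth and connected of dimension $n$.
Its function field is $k(X)^Z$, so $P/Z$ acts faithfully on it. By Lemma
\ref{lemma:Smith}, $b_\ell(X')\leq(4n+2)b$ and $\tau$ is unipotent on
$H^*(X')$. By the inductive hypothesis a bounded power of $\tau$ centralizes
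$P/Z$. It also centralizes $Z$, and therefore it centralizes $P$.
\end{proof}

\begin{theorem}
\label{thm:admissible}
For every irreducible variety $X$ there are $r,T$ such that all finite
subgroups of $\Aut(X)$ are $(r,T)$-admissible.
\end{theorem}
\begin{proof}
The group $\Aut(X)$ acts faithfully on the smooth locus of $X$, so we may
assume that $X$ is smooth and connected. By Lemma \ref{lemma:Minkowski} we have
$b(X)<\infty$, so Corollary \ref{cor:rank} gives (A1) for some $r$. Let
$T_0,\ell_0$ be as in Lemma \ref{lemma:Minkowski}, and let $P,\sigma$ be as in
(A2). It suffices to bound the order of the automorphism of $P$ induced by
$\sigma$.

If $\ell<\ell_0$, this order divides $|\GL(r,\FF_\ell)|$. Suppose that
$\ell\geq\ell_0$, so that $\ell$ is odd. By a theorem of Thompson
\cite[Theorem 5.3.13]{Go}, $P$ has a characteristic subgroup $P_0$, of class at
most $2$ and exponent dividing $\ell$, on which each nontrivial automorphism of
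$P$ of order prime to $\ell$ acts nontrivially. Applying (A1) to $P_0$ and its
commutator subgroup gives $|P_0|\leq\ell^{2r}$. Now apply Lemma
\ref{lemma:induction} to $P_0$ and $\sigma^{T_0}$.
\end{proof}

\section{Admissible finite groups}
\label{s:groups}

In this section ``admissible'' means $(r,T)$-admissible and ``bounded'' means
$(r,T)$-bounded. The bounds do not depend on $p$.

\subsection{Sections and simple groups}

\begin{lemma}
\label{lemma:sections}
Subgroups and quotients of admissible groups are admissible.
\end{lemma}
\begin{proof}
This is clear for subgroups. Let $Q/N$ be an $\ell$-subgroup of $G/N$, and let
$P$ be a Sylow $\ell$-subgroup of $Q$. Then $P$ maps onto $Q/N$, which gives
(A1). By the Frattini argument, an element of $G/N$ normalizing $Q/N$ lifts to
$N_G(P)$. If it has order prime to $\ell$, the lift can be chosen of order
prime to $\ell$. This gives (A2).
\end{proof}

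\begin{lemma}
\label{lemma:simple}
Let $S$ be a nonabelian simple group, and let $K$ be an admissible group with
$S\subseteq K\subseteq\Aut(S)$. Then $[K:S]$ is bounded. Moreover either $|S|$
is bounded or $S$ is of Lie type in characteristic $p$.
\end{lemma}
\begin{proof}
We use the classification, and the facts on groups of Lie type in
\cite[Chapters 2 and 3]{GLS}. We may discard any finite set of groups $S$. The
alternating group of degree $m$ contains $(\ZZ/\ell)^{[m/\ell]}$ for
$\ell=3,5$. So if it is admissible then $m$ is bounded. Thus we may assume that
$S$ is of Lie type over $\FF_q$, where $q=s^f$ and $s$ is prime. The Weyl group
of $S$ is a section of $S$, and it involves alternating groups whose degree
grows with the rank. Hence the rank of $S$ is bounded.

Either $S$ is a Suzuki group or it has $\PSL(2,q)$ as a section. In a Borel
subgroup of either of these groups, a cyclic group of order $q-1$ or $(q-1)/2$
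acts faithfully on an $s$-group. If $s\neq p$, then (A2) gives $q\leq2T+1$, and
$|S|$ is bounded.

Now let $s=p$. The field automorphisms of $S$ form a cyclic group
$\langle\varphi\rangle$ of order $f$, $2f$ or $3f$. It embeds in $\Out(S)$ with
index bounded in terms of the rank. So it suffices to bound
$|K\cap\langle\varphi\rangle|$, and we may assume $f\geq7$. By Zsigmondy's
theorem there is a prime $\ell$ modulo which $p$ has order $f$. Since
$\ell>f\geq 7$, the order of $\varphi$ is prime to $\ell$. A Cartan subgroup of
$S$ contains a cyclic group of order $q-1$ or $(q-1)/2$ on which $\varphi$ acts
as the $p$-th power map. So $\langle\varphi\rangle$ normalizes a subgroup of
$S$ of order $\ell$, and acts on it with kernel of order at most $3$. By (A2),
$|K\cap\langle\varphi\rangle|\leq3T$.
\end{proof}

\subsection{The structure theorem}
We recall some standard notions \cite[Chapter 9]{Is}. The largest normal
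$p$-subgroup of $G$ is $O_p(G)$. The Fitting subgroup $F(G)$ is the largest
normal nilpotent subgroup, and it contains all subnormal nilpotent subgroups.
The layer $E(G)$ is the product of the components of $G$, that is, of its
subnormal quasisimple subgroups. Distinct components commute with each other
and with $F(G)$. The centralizer of $E(G)F(G)$ is contained in $F(G)$.

\begin{theorem}
\label{thm:groups}
Let $G$ be admissible with $O_p(G)=1$, so that $F=F(G)$ is tame. Then $G$ has
commuting normal subgroups $L$ and $H$ such that:
\begin{enumerate}
\item $[G:LH]$ is bounded;
\item $Z(L)\subseteq Z(F)$, and $L/Z(L)$ is a direct product of simple groups
of Lie type in characteristic $p$;
\item $F\subseteq H$, the quotient $H/F$ is a $p$-group, and
$C_H(F)\subseteq F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $E=E(G)$ and $C=C_G(E)$. Then $F\subseteq C$ and $C_C(F)\subseteq F$. Write
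$E/Z(E)=S_1\times\dots\times S_t$ with $S_i$ simple. Each $|S_i|$ is even and
divisible by $3$ or $5$. So it is divisible by a prime in
$\{2,3,5\}\setminus\{p\}$, and (A1) gives $t\leq3r$.

Since $E$ is perfect, $C$ is the kernel of the action of $G$ on $E/Z(E)$. The
subgroup of $G$ normalizing every $S_i$ has index at most $t!$. Lemmas
\ref{lemma:sections} and \ref{lemma:simple} apply to its image in each
$\Aut(S_i)$. Hence $[G:EC]$ is bounded. Let $L$ be the product of the
components whose simple quotient is of Lie type in characteristic $p$. The
other $S_i$ have bounded order and $Z(E)\subseteq C$, so $[G:LC]$ is bounded.
The group $Z(L)$ is abelian, normal in $G$, and commutes with $F$. This
proves (2).

Next we study $C$. For each $\ell$, consider the representation
$$V_\ell=(F_\ell/\Phi(F_\ell))\otimes\overline{\FF}_\ell$$
of $C$, which has dimension at most $r$. Let $K_\ell$ be the kernel of the
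action of $C$ on the sum of its composition factors. An element of $C$ has the
same eigenvalues on $V_\ell$ as its part of order prime to $\ell$. By (A2)
these are $T$-th roots of unity. So on a composition factor of dimension $d$
the trace takes at most $T^d$ values. We now use Burnside's argument. The image
of $C$ contains a basis of the algebra of $d\times d$ matrices, and a matrix is
determined by the traces of its products with the $d^2$ basis elements. So the
image has at most $T^{d^3}$ elements. Therefore $[C:K_\ell]\leq M:=T^{r^3}$.

We claim that $K=\bigcap_\ell K_\ell$ equals $F$. Clearly $F\subseteq K$. The
group $K$ acts unipotently on $V_\ell$, so it acts on $F_\ell$ through an
$\ell$-group. Hence $F$ lies in the hypercenter of $K$, and $K/C_K(F)$ is
nilpotent. As $C_K(F)\subseteq F$, the group $K$ is nilpotent. It is subnormal
in $G$, so $K\subseteq F$.

Thus $D=C/F$ embeds in a product of groups of order at most $M$. A Sylow
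$\ell$-subgroup of $D$ is trivial if $\ell>M$. For the remaining $\ell\neq p$
it is generated by $r$ elements, and its normal subgroups of index at most $M$
have trivial intersection, so its order is bounded. Hence a Sylow $p$-subgroup
of $D$ has bounded index. So does the intersection $O_p(D)$ of its conjugates.
The preimage $H$ of $O_p(D)$ in $C$ is normal in $G$ and satisfies (1) and (3).
\end{proof}

\section{Proof of Theorem \ref{thm:LP}}
\label{s:proof-LP}

In this section ``bounded'' means $(n,b)$-bounded. Put $P=O_p(G)$ and
$\overline{G}=G/P$. By Lemmas \ref{lemma:admissible-chi} and
\ref{lemma:sections}, Theorem \ref{thm:groups} applies to $\overline{G}$. It
gives normal subgroups $F,L,H$ with $[\overline{G}:LH]$ bounded. By the
Schur--Zassenhaus theorem, the preimage of $F$ in $G$ is
$P\rtimes\widetilde{F}$, where $\widetilde{F}\simeq F$ is unique up to
conjugation by $P$.

We claim that $[H:F]$ is bounded. Let $\widetilde{H}\subseteq G$ be the
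preimage of $H$. By the Frattini argument, the normalizer of $\widetilde{F}$ in
$\widetilde{H}$ maps onto $H$. So a Sylow $p$-subgroup $W$ of this normalizer
maps onto a Sylow $p$-subgroup of $H$. By part (3) of Theorem \ref{thm:groups},
the latter has order $[H:F]$ and acts faithfully on $F$. The isomorphism
$\widetilde{F}\to F$ is $W$-equivariant. So $[H:F]$ is the order of the image
of $W$ in $\Aut(\widetilde{F})$, and the claim follows from Lemma
\ref{lemma:wild}.

Lemma \ref{lemma:nilpotent}, applied to $\widetilde{F}$, shows that $F$ has a
characteristic abelian subgroup $A\supseteq Z(F)$ of bounded index. Then $A$
and $LA$ are normal in $\overline{G}$, and $[\overline{G}:LA]$ is bounded.
Since $A$ commutes with $L$ and contains $Z(L)$, we have $LA/A\simeq L/Z(L)$.
Let $G_3=P$, and let $G_2$ and $G_1$ be the preimages of $A$ and $LA$. These
subgroups satisfy (1)--(4). \qed

\begin{proof}[Proof of Corollary \ref{cor:tame}]
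If $G$ is tame, then $G_3=1$ and $G_1=G_2$ is abelian. Theorem
\ref{thm:abelian} gives a subgroup $A\subseteq G_1$ of bounded index with
$\chi(X^A)=\chi(X)\neq0$. This subgroup has a fixed point, so it embeds in the
group of diagonal matrices of $\GL(n,k)$. Hence it is generated by $n$
elements.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:proof-main}

Let $X$ be irreducible and let $G\subseteq\Aut(X)$ be finite. By Theorem
\ref{thm:admissible} and Lemma \ref{lemma:sections}, we may again apply Theorem
\ref{thm:groups} to $\overline{G}=G/P$, where $P=O_p(G)$. We keep the notation
$F,L,H,\widetilde{F}$ of the previous section. The constants $J_0,J$ below
depend only on $X$.

Since $L\cap H\subseteq Z(L)\subseteq F$, we have
$LH/F\simeq(L/Z(L))\times(H/F)$. The order formulas show that $|S|\leq|S|_p^3$
for every simple group $S$ of Lie type in characteristic $p$. Also $H/F$ is a
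$p$-group. Hence $[\overline{G}:F]\leq J_0|\overline{G}|_p^3$.

If $\chi(X)=0$, put $A=F$. If $\chi(X)\neq0$, let $A$ be the characteristic
abelian subgroup of $F\simeq\widetilde{F}$ given by Lemma
\ref{lemma:nilpotent}. In both cases $A$ is normal in $\overline{G}$, and
$$[\overline{G}:A]\leq J\,|\overline{G}|_p^3.$$
The preimage of $A$ in $G$ is $P\rtimes\widetilde{A}$, with
$\widetilde{A}\subseteq\widetilde{F}$ isomorphic to $A$. Let $N$ be the
centralizer of $P$ in $\widetilde{A}$. It is the largest tame normal subgroup
of $P\rtimes\widetilde{A}$, so it is normal in $G$. It is nilpotent, and it is
abelian if $\chi(X)\neq0$.

P\'alfy and Pyber \cite{PP} proved that a group of automorphisms of a finite
group $P$ whose order is prime to $|P|$ has order at most $|P|^2$. Thus
$[\widetilde{A}:N]\leq|P|^2$, and
$$[G:N]=[\overline{G}:A]\cdot|P|\cdot[\widetilde{A}:N]
\leq J\,|\overline{G}|_p^3\,|P|^3=J\,|G|_p^3.$$
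This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:affine}]
Extending scalars, we may assume that the field is algebraically closed. The
first assertion is Theorem \ref{thm:LP} with $b=1$. For the second, repeat the
proof above with Lemma \ref{lemma:admissible-chi} in place of Theorem
\ref{thm:admissible}. All the constants then depend only on $n$.
\end{proof}

\end{document}
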